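\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\aV}{\mathsf{V}}
\newcommand{\Higgs}{\mathsf{Higgs}}
\newcommand{\LSys}{\mathsf{LSys}}
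\newcommand{\wX}{\widetilde{X}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\title[The nonabelian Hodge correspondence for klt spaces]
{A short proof of the nonabelian Hodge correspondence for klt spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the nonabelian Hodge correspondence for projective klt
spaces, due to Greb, Kebekus, Peternell and Taji. The correspondence rests on
two statements about a resolution of singularities: numerically flat bundles
descend, and semistable Higgs bundles with vanishing Chern classes ascend. We
obtain descent by counting sections with the Kawamata--Viehweg vanishing
theorem, and ascent by applying Bogomolov's inequality after blowing up a curve
or a surface. The argument runs no minimal model program and needs no
quasi-\'etale covers, restriction theorems, boundedness results or analysis on
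singular spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Nonabelian Hodge theory on klt spaces}

On a complex projective manifold, Simpson's correspondence \cite{Sim92}
identifies local systems with semistable Higgs bundles whose Chern classes
vanish. Greb, Kebekus, Peternell and Taji proved in \cite{GKPT} that Kawamata
log terminal (klt) singularities may be allowed. The purpose of this paper is to
give a short proof of their theorem.

\begin{thm}[The correspondence, Theorem~\ref{thm:main}]\label{thm:intro}
On a projective klt space, local systems and semistable Higgs bundles with
vanishing Chern classes form equivalent categories. The equivalence pulls back
to Simpson's on a resolution of singularities.
\end{thm}

We prove the result in its original generality, and include functoriality in
arbitrary morphisms of klt spaces. As in \cite{GKPT}, we compare the klt space
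$X$ with a resolution $\pi:\wX\to X$. By a theorem of Takayama, the two have the
same local systems. The work lies in showing that they have the same Higgs
bundles, and this splits into a descent and an ascent problem.

\subsection{Descent}

The first problem is solved by a statement that involves no Higgs field.

\begin{thm}[Descent, Theorem~\ref{thm:descent}]\label{thm:introdescent}
Let $f:W\to X$ be a projective, birational morphism from a normal variety to a
klt space. Then every $f$-numerically flat vector bundle on $W$ is the pull-back
of a vector bundle on $X$.
\end{thm}

We construct a frame along each fibre directly. On a log resolution, a vanishing
theorem shows that the sections which vanish on the fibre form a subspace whose
codimension is an Euler characteristic. By Riemann--Roch, this number is the
same as for the trivial bundle, where it equals the rank.

\subsection{Ascent}

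The second problem arises because the pull-back of an ample divisor $H$ on $X$
is no longer ample.

\begin{thm}[Ascent, Theorem~\ref{thm:ascent}]\label{thm:introascent}
Let $(\sE,\theta)$ be a Higgs bundle on an $n$-dimensional projective klt space,
semistable with respect to an ample divisor $H$ and with
$\ch_1(\sE)\cdot H^{n-1}=\ch_2(\sE)\cdot H^{n-2}=0$. Then its pull-back to any
resolution has the same properties with respect to some ample divisor there.
\end{thm}

The idea is easiest to see if $(\sE,\theta)$ is stable, $c_1(\sE)=0$ and
$n\geq 3$. Blow up a surface $Z\subset X$ that meets the smooth locus, and let
$D$ be the exceptional divisor. For $m\gg0$, the Higgs bundle remains stable
with respect to $mH-D$, and Bogomolov's inequality reads
\[
0\;\geq\;\ch_2(\sE)\cdot(mH-D)^{n-2}\;=\;-\ch_2(\sE)\cdot Z .
\]
On the resolution $\wX$, the same inequality says that $\ch_2(\sE)$ is
non-positive on complete intersection surfaces for ample classes near $\pi^*H$.
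Taking for $Z$ the image of such a surface, we find that the number is zero. The
semistable case requires one more step of this kind, in which we blow up a
curve.

\subsection{Relation to earlier work}

The three theorems above are \cite[Thms.~3.4, 1.2 and 7.1]{GKPT}. The original
proof of descent runs a relative minimal model program \cite{BCHM}. At each
step, it applies the basepoint-free theorem to the projectivised bundle and
recognises the image as a projective bundle, by results of H\"oring--Novelli and
Koll\'ar. Related descent theorems appear in \cite{DLB,BD}. The original proof
of ascent combines a new restriction theorem for Higgs sheaves, boundedness of
Higgs bundles, a Bertini theorem for bounded families, the Lefschetz theorem for
the fundamental group of the smooth locus, and the maximally quasi-\'etale
covers of \cite{GKP16}.

The only other proof known to us is that of C.~Zhang, S.~Zhang and X.~Zhang
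\cite{ZZZ}, which covers the larger class of compact K\"ahler klt spaces. It
constructs harmonic metrics on the smooth locus by a Hermitian--Yang--Mills flow
on an orbifold modification, passes to maximally quasi-\'etale covers, and
descends harmonic bundles through Daniel's infinite-dimensional period map
\cite{Dan17}.

Our proofs of descent and ascent use none of these tools. Apart from textbook
material, everything we quote is listed in Section~\ref{sec:notation}. The list
includes the pull-back of reflexive differentials, a deep result that is needed
even to state the theorem. Our argument is projective in nature, and does not
recover the K\"ahler case or the restriction theorem of \cite{GKPT}.

Several ideas are borrowed. The division into descent and ascent, and the way in
which Section~\ref{ssec:pfmain} assembles the two, are those of \cite{GKPT}.
Applying vanishing at a log canonical threshold is the method of Kawamata and
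Shokurov, familiar from the connectedness theorem \cite[Thm.~5.48]{KM98}.
Koll\'ar \cite[Sect.~7]{Kol93} and Takayama \cite{Tak03} combined it with Euler
characteristics to study fundamental groups of resolutions, and our section
count is a vector bundle analogue of their arguments. Playing Bogomolov's
inequality for Jordan--H\"older factors against the Hodge index theorem goes
back to \cite[proof of Thm.~2]{Sim92}, and settles the surface case in
\cite[Prop.~7.10]{GKPT}. To the best of our knowledge, the proof of descent by
counting sections and the proof of ascent by blowing up are new.

\subsection{Structure of the paper}

Section~\ref{sec:notation} fixes notation and states the results that we quote.
Section~\ref{sec:statement} contains the precise form of
Theorem~\ref{thm:intro}. Descent and ascent are proven in
Sections~\ref{sec:descent} and \ref{sec:ascent}, which are independent of each
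other. Section~\ref{sec:proof} deduces the correspondence and its functoriality.

\section{Notation and standard facts}\label{sec:notation}

\subsection{Conventions}

Varieties are irreducible, reduced, quasi-projective and defined over
$\mathbb{C}$. A \emph{klt space} is a normal variety $X$ that admits an
effective $\bQ$-divisor $\Delta$ for which $(X,\Delta)$ is klt. A
\emph{resolution} is a projective, birational morphism from a smooth variety. An
open set is \emph{big} if its complement has codimension at least two. We use
``bundle'' and ``locally free sheaf'' interchangeably, and write $\sE(x)$ for
the fibre of a bundle $\sE$ at a point $x$.

\subsection{Higgs bundles}

Let $X$ be normal and let $\Omega^{[p]}_X$ be the reflexive hull of
$\Omega^p_X$. A \emph{Higgs bundle} is a bundle $\sE$ with an $\sO_X$-linear map
$\theta:\sE\to\sE\otimes\Omega^{[1]}_X$ such that
$\theta\wedge\theta:\sE\to\sE\otimes\Omega^{[2]}_X$ is zero. Morphisms are sheaf
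morphisms that commute with the Higgs fields. Higgs bundles can be pulled back
along morphisms of klt spaces, thanks to the following result.

\begin{fact}[{Pull-back, \cite[Thm.~1.4]{GKKP}, \cite[Thm.~5.2]{Keb13}}]
\label{fact:pullback}
To every morphism $f:X'\to X$ of klt spaces one can associate maps
$f^*\Omega^{[p]}_X\to\Omega^{[p]}_{X'}$, compatibly with composition and with
the usual pull-back of K\"ahler differentials. \qed
\end{fact}

Now let $X$ be projective of dimension $n$, and let $N$ be a nef $\bQ$-Cartier
divisor. The \emph{$N$-slope} of a torsion free sheaf $\sF\neq0$ is
$c_1(\sF)\cdot N^{n-1}/\rank\sF$. Call a subsheaf of $\sE$ \emph{invariant} if
$\theta$ preserves it at the generic point of $X$. The Higgs bundle is
\emph{$N$-semistable} if every invariant subsheaf $\sF$ with
$0<\rank\sF<\rank\sE$ has slope at most that of $\sE$, and \emph{$N$-stable} if
these inequalities are strict. Saturation does not decrease the slope, so it
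suffices to test saturated subsheaves. The notions therefore agree with those
used in \cite{GKPT}.

\begin{obs}[Birational invariance]\label{obs:bir}
Let $\rho:Y\to X$ be a resolution of a projective klt space. The saturated,
invariant subsheaves of $\sE$ and of $\rho^*\sE$ correspond bijectively, since
both are determined by their generic fibres. Corresponding sheaves agree over a
big open subset of $X$. By the projection formula, their slopes with respect to
$N$ and $\rho^*N$ are equal. In particular, $(\sE,\theta)$ is $N$-(semi)stable
if and only if $\rho^*(\sE,\theta)$ is $\rho^*N$-(semi)stable.
\end{obs}

\begin{notation}[The two categories]
Let $X$ be normal and projective, of dimension $n$. We write $\LSys_X$ for the
category of local systems of finite-dimensional complex vector spaces on $X$. We
write $\Higgs_X$ for the category of Higgs bundles $(\sE,\theta)$ that are
$H$-semistable and satisfy
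\[
\ch_1(\sE)\cdot H^{n-1}=\ch_2(\sE)\cdot H^{n-2}=0
\]
for some ample divisor $H$. Conditions with a negative exponent are void.
\end{notation}

\subsection{Results on projective manifolds}

In the next three statements, $Y$ is a smooth, projective variety of dimension
$n$.

\begin{fact}[{Simpson's correspondence, \cite[Cor.~3.10 and Rem.\ on p.~36]{Sim92}}]
\label{fact:simpson}
There are quasi-inverse equivalences $\eta_Y:\LSys_Y\to\Higgs_Y$ and
$\mu_Y:\Higgs_Y\to\LSys_Y$, which are the identity if $Y$ is a point. Pull-back
along morphisms of smooth, projective varieties preserves both categories, and
commutes with both functors up to natural isomorphisms that are compatible with
composition. The rational Chern classes of all objects of $\Higgs_Y$ vanish.
\qed
\end{fact}

\begin{fact}[{Bogomolov's inequality, \cite[Thm.~1 and Prop.~3.4]{Sim88}}]
\label{fact:bog}
If $n\geq2$ and $(\sG,\tau)$ is a Higgs bundle of rank $r$ on $Y$ that is stable
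with respect to an ample $\bQ$-divisor $A$, then
$2r\,\ch_2(\sG)\cdot A^{n-2}\leq c_1(\sG)^2\cdot A^{n-2}$. \qed
\end{fact}

Given a projective morphism $f:W\to X$, a bundle $\sF$ on $W$ is \emph{$f$-nef}
if $\sO_{\bP(\sF)}(1)$ is nef over $X$. Equivalently, whenever $\gamma$ maps a
smooth, projective curve into a fibre of $f$, all invertible quotients of
$\gamma^*\sF$ have non-negative degree. The bundle is \emph{$f$-numerically
flat} if $\sF$ and $\sF^*$ are $f$-nef. In that case $\det\sF$ is numerically
trivial over $X$. We omit $f$ if $X$ is a point.

\begin{fact}[{Numerically flat bundles, \cite[Cor.~1.19]{DPS94}}]\label{fact:dps}
The rational Chern classes of a numerically flat bundle on $Y$ vanish. \qed
\end{fact}

\subsection{Results from birational geometry}

\begin{fact}[{Kawamata--Viehweg vanishing, \cite[Thm.~1-2-3]{KMM87}}]\label{fact:kv}
Let $g:P\to X$ be a projective surjection from a smooth variety. If $B$ is a
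$g$-nef and $g$-big $\bQ$-divisor whose fractional part has simple normal
crossing support, then $R^ig_*\sO_P(K_P+\lceil B\rceil)=0$ for all $i>0$. \qed
\end{fact}

\begin{fact}[{Negativity lemma, \cite[Lem.~3.39]{KM98}}]\label{fact:neg}
Let $g:Y\to X$ be a resolution of a normal variety and let $B$ be a divisor on
$Y$. If $-B$ is $g$-nef and $g_*B$ is effective, then $B$ is effective. \qed
\end{fact}

\begin{fact}[{Fundamental groups, \cite[Thm.~1.1]{Tak03}}]\label{fact:tak}
A resolution of a klt space induces an isomorphism of topological fundamental
groups. \qed
\end{fact}

\section{The correspondence for klt spaces}\label{sec:statement}

\subsection{Main result}

The \emph{canonical resolution} of a variety is the one constructed in
\cite{BM97}. The only property of it that matters here is that it is the
identity for smooth varieties.

\begin{thm}[{The correspondence, \cite[Thm.~3.4]{GKPT}}]\label{thm:main}
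Let $X$ be a projective klt space, with canonical resolution $\pi:\wX\to X$.
There are quasi-inverse equivalences $\eta_X:\LSys_X\to\Higgs_X$ and
$\mu_X:\Higgs_X\to\LSys_X$ with the following properties.
\begin{enumerate}
\item\label{il:m1} For smooth $X$, they are the functors of
  Fact~\ref{fact:simpson}.
\item\label{il:m2} Pull-back maps $\Higgs_X$ to $\Higgs_{\wX}$, and there is a
  canonical isomorphism of functors
  $\alpha_\pi:\pi^*\circ\mu_X\to\mu_{\wX}\circ\pi^*$.
\item\label{il:m3} There is a canonical isomorphism of functors
  $\beta_\pi:\pi^*\circ\eta_X\to\eta_{\wX}\circ\pi^*$.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{ssec:pfmain}.

\subsection{Functoriality}

Compatibility with resolutions implies compatibility with all morphisms,
including those that map into the singular locus.

\begin{thm}[{Functoriality, \cite[Thm.~3.5]{GKPT}}]\label{thm:funct}
If $f:X'\to X$ is a morphism of projective klt spaces, then $f^*$ maps
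$\Higgs_X$ to $\Higgs_{X'}$, and there are canonical isomorphisms
\[
\alpha_f:f^*\circ\mu_X\to\mu_{X'}\circ f^*
\quad\text{and}\quad
\beta_f:f^*\circ\eta_X\to\eta_{X'}\circ f^* .
\]
They are compatible with composition. They agree with the isomorphisms of
Theorem~\ref{thm:main} if $f$ is a canonical resolution, and with those of
Fact~\ref{fact:simpson} if $X$ and $X'$ are smooth.
\end{thm}

The proof is given in Section~\ref{ssec:pffunct}.

\section{Descent of numerically flat bundles}\label{sec:descent}

\begin{thm}[Descent]\label{thm:descent}
Let $f:W\to X$ be a projective, birational morphism from a normal variety to a
klt space, and let $\sF$ be an $f$-numerically flat bundle on $W$. Then $f_*\sF$
is locally free, and the natural map $f^*f_*\sF\to\sF$ is an isomorphism.
\end{thm}

\subsection{Proof of Theorem~\ref*{thm:descent}: Setup}

We may assume that $\dim X$ and $r:=\rank\sF$ are positive. Fix a point
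$x\in X$. Since $f_*\sO_W=\sO_X$, it suffices to show that $\sF$ is trivial over
a neighbourhood of $x$. We may therefore assume that $X$ is affine. We may also
replace $W$ by any resolution $g:W'\to W$, because $g_*g^*\sF=\sF$.

Choose $\Delta$ so that $(X,\Delta)$ is klt. After the replacement, $W$ is
smooth, the maximal ideal of $x$ satisfies
$\mathfrak{m}_x\cdot\sO_W=\sO_W(-M)$, and we can write
\[
M=\sum m_jE_j
\quad\text{and}\quad
A:=K_W-f^*(K_X+\Delta)=\sum a_jE_j ,
\]
where $\sum E_j$ has simple normal crossings. The support of $M$ is the
connected, projective set $f^{-1}(x)$. For rational $t\geq0$, put
\[
D_t:=\lceil A-tM\rceil .
\]
We have $a_j>-1$ for all $j$, and $a_j\leq0$ unless $E_j$ is $f$-exceptional.
The divisor $D_0$ is thus effective and $f$-exceptional.

\subsection{Proof of Theorem~\ref*{thm:descent}: Cohomology and sections}

Nefness of $\sF$ gives a vanishing theorem, while nefness of $\sF^*$ controls
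the poles and zeros of sections.

\begin{claim}[Vanishing]\label{claim:van}
We have $H^i\bigl(W,\sF(D_t)\bigr)=0$ for all $i>0$ and all rational $t\geq0$.
\end{claim}

\begin{proof}
Let $p:P=\bP(\sF)\to W$ be the bundle of invertible quotients. Choose divisors
$\zeta$ and $\delta$ that represent $\sO_P(1)$ and $\det\sF$, take
$K_P=p^*(K_W+\delta)-r\zeta$, and consider
\[
B:=\zeta-K_P+p^*(A-tM)=(r+1)\zeta-p^*\bigl(\delta+f^*(K_X+\Delta)+tM\bigr).
\]
Over $X$, the divisors $\zeta$ and $-M$ are nef and $\delta$ is numerically
trivial, so $B$ is nef over $X$. It is big over $X$, since it restricts to
$\sO(r+1)$ on the general fibre $\bP^{r-1}$. As $p$ is smooth, the fractional
part of $B$ has simple normal crossing support, and
$K_P+\lceil B\rceil=\zeta+p^*D_t$. Since $X$ is affine, Fact~\ref{fact:kv} gives
\[
H^i\bigl(W,\sF(D_t)\bigr)=H^i\bigl(P,\sO_P(\zeta+p^*D_t)\bigr)=0
\quad\text{for } i>0. \qedhere
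\]
\end{proof}

\begin{claim}[Poles and zeros]\label{claim:sec}
The following holds.
\begin{enumerate}
\item\label{il:s1} We have $H^0\bigl(W,\sF(D_0)\bigr)=H^0(W,\sF)$.
\item\label{il:s2} A section of $\sF$ that vanishes at one point of $f^{-1}(x)$
  vanishes at every point of $f^{-1}(x)$.
\end{enumerate}
\end{claim}

\begin{proof}
For \ref{il:s1}, view a non-zero section $s$ of $\sF(D_0)$ as a rational section
of $\sF$. On a suitable resolution $g:W'\to W$, the line that it spans at the
generic point extends to a line subbundle of $g^*\sF$. Let $B$ be the divisor of
$g^*s$, as a rational section of that line bundle. Then $\sO_{W'}(-B)$ is a
quotient of $g^*\sF^*$, so $-B$ is nef over $X$. The push-forward of $B$ to $X$
is effective, because $D_0$ is exceptional. By Fact~\ref{fact:neg}, the divisor
$B$ is effective, and $s$ has no poles.

For \ref{il:s2}, let $\gamma:C\to f^{-1}(x)$ be a morphism from a smooth,
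projective curve. A non-zero section of $\gamma^*\sF$ with a zero would lie in a
line subbundle of positive degree, contradicting the nefness of $\sF^*$. The
assertion follows, since any two points of $f^{-1}(x)$ are joined by a chain of
curves.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:descent}: End of proof}

Consider the log canonical threshold of $\mathfrak{m}_x$,
\[
c:=\min\bigl\{(a_j+1)/m_j \;\big|\; m_j>0\bigr\}>0 .
\]
Let $S\subseteq f^{-1}(x)$ be the sum of those $E_j$ for which the minimum is
attained. Then $S\neq0$ and $D_c=G-S$, where $0\leq G\leq D_0$ and $G$ has no
component in common with $S$. By Claim~\ref{claim:sec}\ref{il:s1}, the space
$V:=H^0\bigl(W,\sF(D_c)\bigr)$ consists of the sections of $\sF$ that vanish
along $S$. Claim~\ref{claim:sec}\ref{il:s2} turns this into
\begin{equation}\label{eq:kernel}
V=\ker\bigl(H^0(W,\sF)\to\sF(w)\bigr)
\qquad\text{for every } w\in f^{-1}(x).
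\end{equation}

The sheaf $\sQ:=\sO_W(D_0)/\sO_W(D_c)$ is supported on $f^{-1}(x)$. In the
sequence
\[
0\to\sF(D_c)\to\sF(D_0)\to\sF\otimes\sQ\to0 ,
\]
the first two terms have no higher cohomology by Claim~\ref{claim:van}. Hence
\begin{equation}\label{eq:chi}
\dim H^0(W,\sF)/V=\chi(\sF\otimes\sQ).
\end{equation}
Equations \eqref{eq:kernel} and \eqref{eq:chi} hold for every $f$-numerically
flat bundle. Applied to $\sO_W$, they show that $\chi(\sQ)=1$.

Passing from $D_c$ to $D_0$ by adding one prime divisor at a time, we filter
$\sQ$ with quotients that are line bundles on smooth, projective varieties
$E_j\subseteq f^{-1}(x)$. The rational Chern classes of $\sF|_{E_j}$ vanish by
Fact~\ref{fact:dps}. The Hirzebruch--Riemann--Roch theorem therefore gives
\[
\chi(\sF\otimes\sQ)=r\cdot\chi(\sQ)=r .
\]
Choose $r$ sections of $\sF$ that form a basis modulo $V$. By \eqref{eq:kernel},
they are linearly independent at every point of $f^{-1}(x)$. Since $f$ is
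proper, they trivialise $\sF$ over a neighbourhood of $x$. \qed

\section{Ascent of Higgs bundles}\label{sec:ascent}

\begin{thm}[Ascent]\label{thm:ascent}
If $\pi:\wX\to X$ is a resolution of a projective klt space, then $\pi^*$ maps
$\Higgs_X$ to $\Higgs_{\wX}$.
\end{thm}

\subsection{Preparation for the proof of Theorem~\ref*{thm:ascent}}

We need two standard lemmas, whose short proofs we include. The first is a form
of the openness of stability, cf.\ \cite[Prop.~4.17]{GKPT-MY}. The second is a
Segre class computation, cf.\ \cite[Sect.~4.3]{Ful98}.

\begin{lem}[Perturbing the polarisation]\label{lem:open}
Let $L$ and $B$ be nef divisors on a smooth, projective variety $Y$ of dimension
$n\geq2$, and let $(\sG,\tau)$ be an $L$-stable Higgs bundle of rank $r$. If
$m\gg0$ and $N:=mL+B$, then $(\sG,\tau)$ is $N$-stable and
\[
2r\,\ch_2(\sG)\cdot N^{n-2}\leq c_1(\sG)^2\cdot N^{n-2}.
\]
\end{lem}

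\begin{proof}
Choose an ample divisor $A$ such that $\sG$ embeds into a direct sum of copies
of $\sO_Y(A)$. Let $\sF\subset\sG$ be invariant of rank $0<s<r$, and set
$\delta:=r\,c_1(\sF)-s\,c_1(\sG)$. The integer $\delta\cdot L^{n-1}$ is negative
by stability, hence at most $-1$. Since $\det\sF$ embeds into $\sO_Y(sA)$, the
product of $\delta$ with $n-1$ nef divisors is bounded above by the
corresponding product for $s\,(rA-c_1(\sG))$. Expanding, we find a constant $C$,
independent of $\sF$, such that
\[
\delta\cdot(mL+B+\varepsilon A)^{n-1}\leq-m^{n-1}+C\,m^{n-2}
\quad\text{for all } m\geq1 \text{ and } 0\leq\varepsilon\leq1 .
\]
For $m>C$, the Higgs bundle is thus stable with respect to $N+\varepsilon A$,
for every rational $\varepsilon\in[0,1]$. Apply Fact~\ref{fact:bog} for
$\varepsilon>0$ and let $\varepsilon$ tend to zero.
\end{proof}

\begin{lem}[Blowing up a subvariety]\label{lem:segre}
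Let $X$ be a projective variety and $Z\subset X$ a subvariety of codimension
$k\geq1$ that meets the smooth locus. Let $\rho:Y'\to X$ be a resolution with
$\sI_Z\cdot\sO_{Y'}=\sO_{Y'}(-D)$. Then
\[
\rho_*\bigl(D^j\bigr)=0 \text{ for } 0<j<k,
\qquad\text{and}\qquad
\rho_*\bigl((-D)^k\bigr)=-[Z].
\]
\end{lem}

\begin{proof}
For $j>0$, the class $\rho_*(D^j)$ has dimension $\dim X-j$ and is supported on
$Z$. It is therefore zero for $j<k$, and a multiple of $[Z]$ for $j=k$. The
multiple can be computed near a general point of $Z$, where $X$ and $Z$ are
smooth. By the projection formula, it can be computed on the blow-up of $Z$,
through which $\rho$ factors. There, $D$ is a $\bP^{k-1}$-bundle over $Z$, and
$-D$ restricts to $\sO(1)$ on its fibres.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:ascent}}

Let $(\sE,\theta)\in\Higgs_X$ be non-zero, and let $H$ be a very ample divisor
for which it satisfies the defining conditions. We may assume that
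$n:=\dim X\geq2$, since $\pi$ is an isomorphism otherwise. The pull-back of $H$
to any resolution is denoted by $L$. We omit pull-backs of Chern classes from
the notation.

\subsubsection*{Step 1: The basic inequality}

Choose a maximal chain $0=\sE_0\subsetneq\dots\subsetneq\sE_\ell=\sE$ of
saturated, invariant subsheaves with $c_1(\sE_i)\cdot H^{n-1}=0$. It defines a
rational section of a flag bundle of $\pi^*\sE$. Resolving its indeterminacy, we
obtain a resolution $Y\to\wX$ on which the chain becomes a filtration of the
pull-back of $\sE$ by subbundles. The Higgs field preserves these subbundles
generically, hence everywhere. The successive quotients are therefore Higgs
bundles $(\sG_i,\tau_i)$. By Observation~\ref{obs:bir}, they have $L$-slope
zero.

They are also $L$-stable. Indeed, a saturated, invariant subsheaf
$0\neq\sF\subsetneq\sG_i$ of non-negative slope would give a saturated,
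invariant subsheaf of non-negative slope strictly between $\sE_{i-1}$ and
$\sE_i$. Its slope would be zero by semistability, contradicting maximality.

Write $r_i:=\rank\sG_i$ and $\xi_i:=c_1(\sG_i)$. Let $Y'\to Y$ be any resolution
and $B$ any nef divisor on $Y'$. The $(\sG_i,\tau_i)$ remain $L$-stable on $Y'$,
by Observation~\ref{obs:bir}. Since the Chern character is additive,
Lemma~\ref{lem:open} gives
\begin{equation}\label{eq:basic}
2\ch_2(\sE)\cdot N^{n-2}\leq\sum_i\frac{1}{r_i}\,\xi_i^2\cdot N^{n-2}
\qquad\text{for } N=mL+B \text{ and } m\gg0 .
\end{equation}
Each of the three remaining steps is an application of this inequality. Fix a
dense, open set $U\subseteq X$ over which both $Y\to X$ and $\wX\to X$ are
isomorphisms.

\begin{construction}\label{cons:blowup}
Given a subvariety $Z\subsetneq X$ that meets $U$, choose a resolution
$\sigma:Y'\to Y$ such that $\sI_Z\cdot\sO_{Y'}=\sO_{Y'}(-D)$ is invertible.
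Write $\rho:Y'\to X$ for the composed map. If $\sI_Z(m_0H)$ is globally
generated, then $m_0L-D$ is basepoint free. For $m\gg0$, the divisor $N:=mL-D$
is thus basepoint free and big, and satisfies \eqref{eq:basic}.
\end{construction}

\subsubsection*{Step 2: Blowing up a curve}

\begin{claim}\label{claim:c1}
The classes $\xi_i\in H^2(Y,\bR)$ vanish.
\end{claim}

\begin{proof}
Let $\Gamma\subset Y$ be an irreducible curve that meets the preimage of $U$,
and apply Construction~\ref{cons:blowup} to its image $Z\subset X$. Let
$S\subseteq Y'$ be the intersection of $n-2$ general members of $|N|$, with
$S=Y'$ if $n=2$. By Bertini's theorem, $S$ is a smooth, connected surface that
is not contained in the support of $D$. Lemma~\ref{lem:segre}, with $k=n-1$,
gives
\[
\rho_*[S]=m^{n-2}H^{n-2}
\quad\text{and}\quad
\rho_*(D\cdot S)=[Z].
\]
Consequently,
\begin{equation}\label{eq:numbers}
\ch_2(\sE)\cdot S=0,\qquad L^2\cdot S>0,\qquad L\cdot D\cdot S>0 .
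\end{equation}

A general member of $|H|$ meets $Z$ in finitely many points, all of them in $U$.
The class $L\cdot D$ is therefore represented by a cycle whose support is mapped
to a finite set by $\sigma$. Since $\xi_i$ comes from $Y$, it follows that
$\xi_i\cdot L\cdot D=0$. Expanding $S=(mL-D)^{n-2}$, we obtain
\[
\xi_i\cdot L\cdot S=m^{n-2}\,\xi_i\cdot L^{n-1}=0 .
\]
As $L^2\cdot S>0$, the Hodge index theorem on $S$ shows that
$\xi_i^2\cdot S\leq0$, with equality only if $\xi_i|_S$ is numerically trivial.
On the other hand, \eqref{eq:basic} and \eqref{eq:numbers} give
$\sum_i\xi_i^2\cdot S/r_i\geq0$. Every $\xi_i|_S$ is thus numerically trivial.

By the last inequality in \eqref{eq:numbers}, the effective divisor $D|_S$ has a
component $\Gamma'$ with $L\cdot\Gamma'>0$. This curve maps onto $Z$. Since
$\Gamma$ is the only irreducible curve in $Y$ that dominates $Z$, we have
$\sigma(\Gamma')=\Gamma$. From $\xi_i\cdot\Gamma'=0$ we conclude that
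$\xi_i\cdot\Gamma=0$.

This applies to general complete intersection curves. Hence
$\xi_i\cdot A_1\cdots A_{n-1}=0$ for all very ample divisors $A_j$ on $Y$, and
by linearity for all divisors. In particular,
$\xi_i\cdot A^{n-1}=\xi_i^2\cdot A^{n-2}=0$ for $A$ ample. The Hodge index
theorem on $Y$ now gives $\xi_i=0$.
\end{proof}

From now on, the right side of \eqref{eq:basic} is known to be zero.

\subsubsection*{Step 3: Blowing up a surface}

\begin{claim}\label{claim:ch2}
If $Z\subseteq X$ is an irreducible surface that meets $U$, then
$\ch_2(\sE)\cdot Z\geq0$.
\end{claim}

\begin{proof}
If $n=2$, then $Z=X$ and the number is zero by assumption. Otherwise, apply
Construction~\ref{cons:blowup} to $Z$. Lemma~\ref{lem:segre}, with $k=n-2$,
gives $\rho_*(N^{n-2})=m^{n-2}H^{n-2}-[Z]$. Inequality~\eqref{eq:basic} becomes
\[
0\geq\ch_2(\sE)\cdot N^{n-2}=-\ch_2(\sE)\cdot Z . \qedhere
\]
\end{proof}

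\subsubsection*{Step 4: End of proof}

Let $B$ be very ample on $\wX$, and consider the very ample divisor $N:=mL+B$ on
$\wX$, for $m\gg0$. Its pull-back to $Y$ is again denoted by $N$. By
Lemma~\ref{lem:open} and Claim~\ref{claim:c1}, the $(\sG_i,\tau_i)$ are
$N$-stable of slope zero. The pull-back of $(\sE,\theta)$ to $Y$ is an iterated
extension of these, and is hence $N$-semistable of slope zero. By
Observation~\ref{obs:bir}, the same is true of $\pi^*(\sE,\theta)$ on $\wX$.

Inequality~\eqref{eq:basic}, with $Y'=Y$, gives
$\ch_2(\sE)\cdot N^{n-2}\leq0$. The intersection of $n-2$ general members of
$|N|$ on $\wX$ is an irreducible surface, which maps birationally onto a surface
$Z\subseteq X$ that meets $U$. By Claim~\ref{claim:ch2},
\[
\ch_2(\sE)\cdot N^{n-2}=\ch_2(\sE)\cdot Z\geq0 .
\]
The number therefore vanishes, and $\pi^*(\sE,\theta)\in\Higgs_{\wX}$. \qed

\begin{rem}[Role of the singularities]
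In this section, the klt assumption served only to pull back $\theta$. The proof
applies to any normal, projective variety, provided that the Higgs field extends
regularly to $\wX$.
\end{rem}

\section{Proof of the correspondence}\label{sec:proof}

\subsection{Proof of Theorem~\ref*{thm:main} (``The correspondence'')}
\label{ssec:pfmain}

We show that $\pi^*$ is an equivalence, with quasi-inverse $\pi_*$, both for
local systems and for Higgs bundles. The argument works for every resolution
$\pi:\wX\to X$.

\subsubsection*{Step 1: Local systems}

By Fact~\ref{fact:tak}, the functor $\pi^*:\LSys_X\to\LSys_{\wX}$ is an
equivalence. Since $\pi$ is proper with connected fibres, we have
$\pi_*\pi^*\aV=\aV$ for all $\aV\in\LSys_X$. Thus $\pi_*$ is a quasi-inverse,
and the natural map $\pi^*\pi_*\to\operatorname{Id}$ is an isomorphism on
$\LSys_{\wX}$.

\subsubsection*{Step 2: Higgs bundles}

Theorem~\ref{thm:ascent} gives a functor $\pi^*:\Higgs_X\to\Higgs_{\wX}$. It is
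fully faithful: the projection formula gives
$\Hom(\pi^*\sE_1,\pi^*\sE_2)=\Hom(\sE_1,\sE_2)$, and compatibility with Higgs
fields can be tested on a dense, open set because all sheaves involved are
torsion free.

Now let $(\sF,\Theta)\in\Higgs_{\wX}$. By Step~1, it is isomorphic to
$\eta_{\wX}(\pi^*\aV)$ for some $\aV\in\LSys_X$. If $\gamma$ maps a smooth,
projective curve into a fibre of $\pi$, then $\gamma^*\pi^*\aV$ is pulled back
from a point. By Fact~\ref{fact:simpson}, the bundle $\gamma^*\sF$ is trivial.
So $\sF$ is $\pi$-numerically flat, and Theorem~\ref{thm:descent} shows that
$\sE:=\pi_*\sF$ is a bundle with $\pi^*\sE=\sF$.

Let $X^\circ\subseteq X$ be the big open set over which $\pi$ is an isomorphism.
There, $\Theta$ defines a section of the reflexive sheaf
$\sE^*\otimes\sE\otimes\Omega^{[1]}_X$, which extends uniquely to a section
$\theta$ on $X$. The identities $\theta\wedge\theta=0$ and $\pi^*\theta=\Theta$
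hold generically, hence everywhere. Set $\pi_*(\sF,\Theta):=(\sE,\theta)$.

It remains to check that $(\sE,\theta)\in\Higgs_X$. Let $H$ be very ample on
$X$. The conditions on $\ch_1$ and $\ch_2$ follow from the projection formula,
since the rational Chern classes of $\sF$ vanish. Given a saturated, invariant
subsheaf $\sE'\subset\sE$, a general complete intersection curve $C$ for $|H|$
is smooth and lies in the big open subset of $X^\circ$ where $\sE'$ is a
subbundle. By Fact~\ref{fact:simpson}, the restriction
$(\sE,\theta)|_C\cong(\sF,\Theta)|_{\pi^{-1}(C)}$ is semistable of degree zero.
Hence $c_1(\sE')\cdot H^{n-1}=\deg\sE'|_C\leq0$, where $n=\dim X$, and
$(\sE,\theta)$ is $H$-semistable.

\subsubsection*{Step 3: End of proof}

By Steps~1 and 2 and Fact~\ref{fact:simpson}, the functors
\[
\eta_X:=\pi_*\circ\eta_{\wX}\circ\pi^*
\quad\text{and}\quad
\mu_X:=\pi_*\circ\mu_{\wX}\circ\pi^*
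\]
are quasi-inverse equivalences between $\LSys_X$ and $\Higgs_X$. The natural
isomorphisms $\pi^*\pi_*\to\operatorname{Id}$ provide $\alpha_\pi$ and
$\beta_\pi$, which proves \ref{il:m2} and \ref{il:m3}. If $X$ is smooth, then
the canonical resolution is the identity, which proves \ref{il:m1}. \qed

\subsection{Proof of Theorem~\ref*{thm:funct} (``Functoriality'')}
\label{ssec:pffunct}

We define the isomorphisms point by point, which makes all compatibilities
automatic, and then check that they are regular.

\subsubsection*{Step 1: Identification of fibres}

Let $\aV$ be a local system on a smooth, projective variety $Y$. Applied to the
inclusion of a point $y$, Fact~\ref{fact:simpson} gives an isomorphism
$\iota_y:\eta_Y(\aV)(y)\to\aV_y$. By compatibility with composition, Simpson's
isomorphism for a morphism $g:Y'\to Y$ has the value
$\iota_{y'}^{-1}\circ\iota_{g(y')}$ at a point $y'\in Y'$.

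Now let $\aV\in\LSys_X$ and $x\in X$. Through $\beta_\pi$, every
$y\in\pi^{-1}(x)$ yields an isomorphism $\iota_y:\eta_X(\aV)(x)\to\aV_x$. If
$\gamma:C\to\pi^{-1}(x)$ is a morphism from a smooth, projective curve, then
Simpson's isomorphisms for $C\to\wX$ and $C\to\{x\}$ combine to an isomorphism
\[
\eta_X(\aV)(x)\otimes\sO_C\to\aV_x\otimes\sO_C
\]
whose value at $c\in C$ is $\iota_{\gamma(c)}$. Such an isomorphism is constant.
Since $\pi^{-1}(x)$ is connected, $\iota_y$ does not depend on $y$, and we
denote it by $\iota_x$.

\subsubsection*{Step 2: Construction of $\beta_f$}

For $x'\in X'$, set
\[
\beta_f(x'):=\iota_{x'}^{-1}\circ\iota_{f(x')}:\;
\bigl(f^*\eta_X(\aV)\bigr)(x')\to\eta_{X'}(f^*\aV)(x').
\]
These maps are natural in $\aV$ and compatible with composition. By Step~1, they
agree with the given isomorphisms for canonical resolutions and for morphisms of
smooth varieties.

Let $\wX'$ be the canonical resolution of $X'$, and let $W$ be a resolution of a
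component of $\wX'\times_X\wX$ that dominates $\wX'$. The pull-back of $\beta_f$
to $W$ is a composition of the isomorphisms for the two canonical resolutions,
Simpson's isomorphisms for $W\to\wX$ and $W\to\wX'$, and their inverses. In view
of Fact~\ref{fact:pullback}, it is an isomorphism of Higgs bundles.

The graph of $\beta_f$, in the total space of the bundle of homomorphisms, is
thus the image of the projective variety $W$ under a morphism. It is a closed
subvariety that maps bijectively to the normal variety $X'$, hence
isomorphically by Zariski's main theorem. So $\beta_f$ is an isomorphism of
bundles. It commutes with the Higgs fields because it does so on $W$ and because
$W\to X'$ is generically smooth. Every object of $\Higgs_X$ is isomorphic to
some $\eta_X(\aV)$, so this also shows that $f^*$ maps $\Higgs_X$ to
$\Higgs_{X'}$.

\subsubsection*{Step 3: Construction of $\alpha_f$}

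Let $(\sE,\theta)\in\Higgs_X$. As in Step~1, every $y\in\pi^{-1}(x)$ yields an
isomorphism $\mu_X(\sE,\theta)_x\to\sE(x)$. On a curve $C\to\pi^{-1}(x)$, the
Higgs bundle is pulled back from the point $x$, by Fact~\ref{fact:pullback}.
Along $C$, these isomorphisms therefore form a morphism of constant local
systems, so they are independent of $y$. Define $\alpha_f$ on stalks by the
formula of Step~2. As before, its pull-back to $W$ is an isomorphism of local
systems. The proper surjection $W\to X'$ is a topological quotient map, so
$\alpha_f$ is locally constant, and is itself an isomorphism of local systems.
\qed

\end{document}
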